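# A short proof of the Brascamp–Lieb inequalities for differential forms on manifolds with boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Le Peutrec proved four Brascamp–Lieb inequalities for differential forms on a compact weighted manifold with boundary, using the elliptic and spectral theory of Witten Laplacians. We prove all four at once, as a single inequality for the first-order operator $d+d_V^*$. The proof consists of an integration by parts, a reflection across the boundary followed by mollification, and an orthogonal projection. It solves no boundary value problem and quotes no result from elliptic theory or Hodge theory.

## 1. The theorem

Let $\Omega$ be a smooth compact Riemannian $n$-manifold with boundary (possibly empty) and outward unit normal $\vec n$. Let $V\in C^\infty(\Omega)$. Let $\nu$ and $\nu_\partial$ be the Riemannian measures of $\Omega$ and $\partial\Omega$ multiplied by $e^{-V}$. Normalising $\nu$ would not affect any inequality below. We write $\langle\cdot,\cdot\rangle$ for the pointwise scalar product, and $(\cdot,\cdot)$, $\|\cdot\|$ for the scalar product and norm of $L^2(\nu)$.

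Forms are real and may have **mixed degree**. The part of $u$ of degree $k$ is $u_k$. Put
$$\delta=d_V^*=e^{V}d^*e^{-V}=d^*+\iota_{\nabla V},\qquad D=d+\delta .$$
In an orthonormal frame $(e_j)$ with dual frame $(e^j)$, write $\varepsilon_j=e^j\wedge\cdot$, $\iota_j=\iota_{e_j}=\varepsilon_j^*$ and $\nabla_j=\nabla_{e_j}$.

**Boundary conditions.** Fix $\mathbf b\in\{\mathbf n,\mathbf t\}$ and set
$$\theta(X)=\iota_X\ \text{ if }\mathbf b=\mathbf n,\qquad \theta(X)=X^\flat\wedge\cdot\ \text{ if }\mathbf b=\mathbf t,\qquad \theta_j=\theta(e_j).$$
Call $u$ *admissible* if $\theta(\vec n)u=0$ on $\partial\Omega$. This says that the normal part (if $\mathbf b=\mathbf n$) or the tangential part (if $\mathbf b=\mathbf t$) of $u$ vanishes. Let $\mathcal E$ be the space of smooth admissible forms, and $H^1_{\mathbf b}$ the space of admissible $H^1$ forms.

Let $\pi$ be the orthogonal projection onto
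$$\mathcal H=\{h\in H^1_{\mathbf b}: dh=0,\ \delta h=0\}.$$
In each degree, $\mathcal H$ is the kernel of the weighted Laplacian $L_V^{\mathbf b}$ of [LP], which is the operator associated with the quadratic form $\|du\|^2+\|\delta u\|^2$ on $H^1_{\mathbf b}$. (See also §6.1.)

**Curvature.** Let $R$ be the curvature of $\nabla$ acting on forms, and put
$$A=\sum_{i,j}\varepsilon_i\iota_j\big(\operatorname{Hess}V(e_i,e_j)-R(e_i,e_j)\big).$$
On $p$-forms this is the symmetric endomorphism $\operatorname{Ric}_V^{(p)}=\operatorname{Ric}^{(p)}+\operatorname{Hess}^{(p)}V$.

At a boundary point, choose the frame so that $e_n=\vec n$ and $\nabla_j\vec n=\kappa_je_j$ for $j<n$. For admissible $u$ put
$$B(u)=\sum_{j<n}\kappa_j|\theta_ju|^2-(\partial_nV)\,|\iota_nu|^2 .$$
This quadratic form is diagonal in the basis $e^I$:

- If $\mathbf b=\mathbf n$, then $e^I$ is admissible when $n\notin I$, and $B(e^I)=\sum_{j\in I}\kappa_j$.
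- If $\mathbf b=\mathbf t$, then $e^I$ is admissible when $n\in I$, and $B(e^I)=\sum_{j\notin I}\kappa_j-\partial_nV$.

These are the eigenvalues, on admissible forms, of the operators $\mathcal K_{\mathbf n}^{(p)}$ and $\mathcal K_{\mathbf t}^{(p)}-\partial_nV$ of [LP], where the shape operator is $\mathcal K_1e_j=-\kappa_je_j$.

> **Theorem.** Let $0\le p\le n$. Assume that $A>0$ on $p$-forms at every point of $\Omega$, and that $B\ge0$ on admissible $p$-forms at every point of $\partial\Omega$. If $\omega\in H^1_{\mathbf b}$ and $D\omega$ is a $p$-form, then
> $$\|\omega-\pi\omega\|^2\le\int_\Omega\langle A^{-1}D\omega,D\omega\rangle\,d\nu .$$

If $\omega$ has degree $p-1$ and $\delta\omega=0$, then $D\omega=d\omega$. If $\omega$ has degree $p+1$ and $d\omega=0$, then $D\omega=\delta\omega$. With the two choices of $\mathbf b$, these are the four assertions of the main theorem of [LP], Theorem 1.2. We do not need $\Omega$ to be oriented or connected.

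## 2. Earlier proofs, and what is new

The inequality for functions on $\mathbb R^n$ is due to Brascamp and Lieb [BL]. Kolesnikov and Milman [KM] proved it for functions on manifolds with boundary, by solving a Neumann or Dirichlet problem and applying a weighted Reilly formula. For forms I know of two routes.

**The spectral route** is that of [LP], following Helffer and Sjöstrand [HS]. It quotes $H^2$ regularity up to the boundary, compactness of the resolvent, and commutation relations for resolvents. It derives a Hodge decomposition from them, expresses $\|\omega-\pi\omega\|^2$ through the inverse Laplacian, and inverts an operator inequality.

**Hörmander's $L^2$ method** [H] was applied to $d$ by Ji, Liu and Yu [JLY] and by Huang, Jiang and Qin [HJQ]. It solves $d\alpha=f$ with an $L^2$ bound, using Hörmander's graph-norm density lemma and an existence argument for closed operators. This bounds the distance from $\omega$ to the closed $L^2$ forms. To obtain the first of the four assertions, one must still identify the $L^2$ harmonic fields with $\mathcal H$, which is done with Gaffney's inequality. The other three follow by passing to adjoints and applying the Hodge star.

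**What is new here is the proof.** We test $\omega$ against $Du$, for smooth admissible $u$ of mixed degree. The curvature estimate is then needed only for smooth forms, no operator is inverted, and the four cases coincide. The only analytic fact left to prove is $(D\mathcal E)^\perp=\mathcal H$. Because $D$ has order one, it can be reflected across the boundary with Lipschitz leading coefficients. An ordinary radial mollifier then gives both the regularity and the boundary condition.

| | Spectral route | $L^2$ method | This paper |
|---|---|---|---|
| Integral identity | Two unweighted cases, then conjugation by the weight | One case, the other by the Hodge star | One weighted computation |
| Analytic input | $H^2$ theory, compact resolvent, resolvent commutation (quoted) | Density lemma (quoted), Gaffney's inequality | Lemma 2 (proved in §5) |
| Final step | Hodge decomposition, inverse Laplacian | Existence lemma for a complex of closed operators | One orthogonal projection |

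The two lemmas below are not new as statements, and the devices in their proofs are classical. Lemma 1 is [LP, Theorem 1.1] for smooth forms; see also [S, RS, EM]. Differentiating the boundary condition is Morrey's trick, as in [H, JLY]. Lemma 2 is the known essential self-adjointness and $H^1$ regularity of $D$ on $\mathcal E$. Its proof combines the idea of doubling [DS] with the elementary boundedness half of Friedrichs' commutator lemma [F]. The use of duality goes back to [H].

Sections 3–5 contain the whole proof. They assume only basic Riemannian calculus, the divergence theorem, and elementary facts about $H^1$, convolution and Hilbert spaces.

## 3. Proof of the theorem

The operators $\varepsilon_i,\iota_j$ all anticommute, except that $\varepsilon_j\iota_j+\iota_j\varepsilon_j=1$. Hence the operators
$$c_j=\varepsilon_j-\iota_j=\pm(\theta_j-\theta_j^*)$$
are skew-symmetric, with $c_j^2=-1$ and $c_ic_j=-c_jc_i$ for $i\neq j$. The sign $\pm$ depends only on $\mathbf b$. Since $d=\sum\varepsilon_j\nabla_j$ and $d^*=-\sum\iota_j\nabla_j$,
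$$D=\sum_jc_j\nabla_j+\iota_{\nabla V}.\tag{1}$$
The divergence theorem for the vector field $e^{-V}\sum_j\langle c_ju,w\rangle e_j$ gives
$$(Du,w)-(u,Dw)=\int_{\partial\Omega}\langle c_nu,w\rangle\,d\nu_\partial .\tag{2}$$
The integrand is $\pm(\langle\theta_nu,w\rangle-\langle u,\theta_nw\rangle)$, which vanishes when both forms are admissible. Thus
$$(D\omega,u)=(\omega,Du)\qquad(\omega\in H^1_{\mathbf b},\ u\in\mathcal E).\tag{3}$$

**Lemma 1.** *For $u\in\mathcal E$,*
$$\|Du\|^2=\|\nabla u\|^2+(Au,u)+\int_{\partial\Omega}B(u)\,d\nu_\partial .$$

**Lemma 2.** *If $h\in L^2$ and $|(h,Du)|\le C\|u\|$ for all $u\in\mathcal E$, then $h$ belongs to $H^1$ and is an $H^1$-limit of elements of $\mathcal E$.*

**Proof of the theorem.** The right side of Lemma 1 does not couple different degrees. Therefore
$$\|Du\|^2=\sum_k\|Du_k\|^2\ \ge\ \|Du_p\|^2\ \ge\ (Au_p,u_p)\qquad(u\in\mathcal E).\tag{4}$$

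By (3), $\mathcal H\subset(D\mathcal E)^\perp$. Conversely, let $h\perp D\mathcal E$. Then $Dh=0$ in the interior, in the sense of distributions. By Lemma 2, $h\in H^1_{\mathbf b}$ and the equality in (4) holds for $h$. So $Dh_k=0$ for every $k$, which means $dh_k=0$ and $\delta h_k=0$. Hence $(D\mathcal E)^\perp=\mathcal H$.

It follows that $\omega-\pi\omega$ is the projection of $\omega$ onto the closure of $D\mathcal E$. Its squared norm is the supremum over $u\in\mathcal E$ of
$$\|\omega\|^2-\|\omega-Du\|^2=2(\omega,Du)-\|Du\|^2.$$
By (3), $(\omega,Du)=(D\omega,u_p)$, since $D\omega$ is a $p$-form. So (4) gives
$$\|\omega-\pi\omega\|^2\le\sup_{u\in\mathcal E}\big\{2(D\omega,u_p)-(Au_p,u_p)\big\}\le(A^{-1}D\omega,D\omega).$$
The last step is the pointwise inequality $|A^{1/2}u_p-A^{-1/2}D\omega|^2\ge0$. ∎

## 4. Proof of Lemma 1

Put $\nabla_j'=-\nabla_j+e_j(V)$, so that $\delta=\sum\iota_j\nabla'_j$. Compute at a point, in a frame that is parallel at that point. Since $d^2=\delta^2=0$,
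$$D^2=\sum_{i,j}\big(\varepsilon_i\iota_j\nabla_i\nabla_j'+\iota_j\varepsilon_i\nabla_j'\nabla_i\big)=\sum_i\nabla_i'\nabla_i+\sum_{i,j}\varepsilon_i\iota_j[\nabla_i,\nabla_j']=\nabla^*\nabla+A.$$
Here $\nabla^*$ is the formal adjoint of $\nabla$ in $L^2(\nu)$.

Apply (2) to the pair $Du,u$, and use
$$(\nabla^*\nabla u,u)=\|\nabla u\|^2-\int_{\partial\Omega}\langle\nabla_nu,u\rangle\,d\nu_\partial.$$
This gives the required identity with boundary integrand
$$-\langle c_nDu+\nabla_nu,u\rangle=-\sum_{j<n}\langle c_n\nabla_ju,c_ju\rangle-\langle c_n\iota_{\nabla V}u,u\rangle,\tag{5}$$
where the equality follows from (1). We evaluate (5) at a boundary point, in the frame used to define $B$.

Let $j<n$. Differentiating $\theta(\vec n)u=0$ along $e_j$ gives $\theta_n\nabla_ju=-\kappa_j\theta_ju$. Also $\theta_nc_ju=-c_j\theta_nu=0$, so the $\theta_n^*$ part of $c_n$ does not contribute. Using $\theta_j^2=0$, we get
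$$-\langle c_n\nabla_ju,c_ju\rangle=-\langle\theta_n\nabla_ju,(\theta_j-\theta_j^*)u\rangle=\kappa_j|\theta_ju|^2 .$$

For $j<n$, both $\iota_ju$ and $u$ are annihilated by $\theta_n$, so $\langle c_n\iota_ju,u\rangle=0$. Hence
$$\langle c_n\iota_{\nabla V}u,u\rangle=(\partial_nV)\langle\varepsilon_n\iota_nu,u\rangle=(\partial_nV)|\iota_nu|^2 .$$
Thus (5) equals $B(u)$. ∎

## 5. Proof of Lemma 2

By a partition of unity, it suffices to prove the conclusion for $v=\chi h$, where $\chi$ is smooth and supported in a small neighbourhood of a given point $o$. We treat $o\in\partial\Omega$. For an interior point, use any coordinates orthonormal at $o$, put $U^-=U$ below, and omit the reflection. We write $\|\cdot\|_2$ for the $L^2(dx)$ norm and $C$ for various constants.

**Coordinates.** Take boundary normal coordinates $x=(x',x_n)$, centred at $o$ and orthonormal at $o$. Thus $\partial_n$ is a unit vector orthogonal to the other $\partial_j$. Near $o$, the manifold is $U^-=U\cap\{x_n\le0\}$, where $U$ is a small ball about $0$.

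Apply Gram–Schmidt to $(\partial_j)$ to get a frame $(e_j)$ with $e_n=\partial_n$. Identify forms with their coefficients in the basis $e^I$, so that the $c_j$ are constant matrices. By (1), up to a term of order zero, $D$ equals
$$P=\sum_ja_j(x)\partial_j,\qquad a_j=\sum_ie_i(x_j)\,c_i .$$
The $a_j$ are skew-symmetric and $a_j(0)=c_j$. Moreover $a_n=c_n$, while for $j<n$ the matrix $a_j$ is a combination of $c_1,\dots,c_{n-1}$. Extend each $a_j$ to $U$ as an even function of $x_n$. The extensions are Lipschitz.

The operator $P_0=\sum c_j\partial_j$ is symmetric and $P_0^2=-\sum\partial_j^2$. Hence $\|P_0w\|_2=\|\partial w\|_2$ for $w\in C_c^\infty(U)$, where $\partial w$ is the full gradient. Choose $U$ so small that $|(P-P_0)w|\le\frac12|\partial w|$. Then
$$\|\partial w\|_2\le2\|Pw\|_2\qquad(w\in C_c^\infty(U)).\tag{6}$$

Let $\chi\in C_c^\infty(U)$ and write $d\nu=m\,dx$. On $U^-$ we have $mD(\chi u/m)=\chi Pu+Qu$, where $Q$ is a smooth matrix function supported in $\operatorname{supp}\chi$. The hypothesis, applied to $\chi u/m$, therefore gives
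$$\Big|\int_{U^-}\langle v,Pu\rangle\,dx\Big|\le C\|u\|_2\qquad\text{for all admissible }u\in C_c^\infty(U).\tag{7}$$

**Reflection.** Define a constant matrix $\sigma$ by $\sigma e^I=e^I$ if $e^I$ is admissible, and $\sigma e^I=-e^I$ otherwise. The sign depends only on whether $n\in I$. So $\sigma$ commutes with $c_j$ for $j<n$ and anticommutes with $c_n$. Consequently the isometric involution
$$(Su)(x',x_n)=\sigma\,u(x',-x_n)$$
commutes with $P$. Every smooth $u$ with $Su=u$ is admissible.

Extend $v$ to $U$ so that $Sv=v$. For **any** $u\in C_c^\infty(U)$, the form $u+Su$ is admissible, and (7) gives
$$\Big|\int_U\langle v,Pu\rangle\,dx\Big|=\Big|\int_{U^-}\langle v,P(u+Su)\rangle\,dx\Big|\le2C\|u\|_2 .$$
Thus the compactly supported distribution $f=\sum_j\partial_j(a_jv)$ belongs to $L^2$.

**Mollification.** Let $\rho_s(x)=s^{-n}\rho(x/s)$ be a standard radial mollifier. For small $s$, the form $v^s=\rho_s*v$ lies in $C_c^\infty(U)$. It satisfies $Sv^s=v^s$, so it is admissible. Moreover
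$$Pv^s(x)-(\rho_s*f)(x)=\sum_j\int(\partial_j\rho_s)(x-y)\,\big(a_j(x)-a_j(y)\big)\,v(y)\,dy .$$
Since the $a_j$ are Lipschitz, the kernel is bounded by $C|z|\,|\partial\rho_s(z)|$ with $z=x-y$. The integral of this bound does not depend on $s$. Young's inequality and (6) now give
$$\|\partial v^s\|_2\le2\|Pv^s\|_2\le2\|f\|_2+C\|v\|_2 .$$
Hence $v\in H^1$, and therefore $v^s\to v$ in $H^1$. The restrictions of the $v^s$ to $U^-$, extended by zero to $\Omega$, are the required elements of $\mathcal E$. ∎

This completes the proof of the theorem.

## 6. Complements

Nothing in this section is used above.

### 6.1. The $H^2$ description of the kernel

In [LP], the domain of $L_V^{\mathbf b}$ is also described as the set of admissible $H^2$ forms with $\iota_n dh=0$ (if $\mathbf b=\mathbf n$) or $\varepsilon_n\delta h=0$ (if $\mathbf b=\mathbf t$) on $\partial\Omega$. We check directly that this description gives the same kernel.

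If such a form $h$, of pure degree, satisfies $D^2h=0$, then (2) applied to $Dh,h$ has no boundary term. So $Dh=0$ and $h\in\mathcal H$.

Conversely, let $h\in\mathcal H$. We need only show that $h\in H^2$. In §5 we now have
$$\int_{U^-}\langle v,Pu\rangle\,dx=\int_{U^-}\langle g,u\rangle\,dx,\qquad g=-Q^{T}h\in H^1.$$
For $k<n$, the derivative $\partial_ku$ is admissible whenever $u$ is. Tangential integration by parts gives
$$\int_{U^-}\langle\partial_kv,Pu\rangle\,dx=\int_{U^-}\Big\langle\partial_kg-\sum_{j<n}\partial_j\big((\partial_ka_j)v\big),\,u\Big\rangle\,dx .$$
So $\partial_kv$ satisfies (7), and the rest of §5 shows that $\partial_kv\in H^1(U^-)$. Since $Dh=0$, we also have $Pv\in H^1(U^-)$. Therefore
$$c_n\partial_nv=Pv-\sum_{k<n}a_k\partial_kv\in H^1(U^-),$$
and $v\in H^2(U^-)$. In an interior chart the same calculation applies with all $j,k\le n$.

### 6.2. The other results of [LP]

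By (3) and Lemma 2, $\mathcal E$ is dense in $H^1_{\mathbf b}$, so Lemma 1 extends to $H^1_{\mathbf b}$. With $u=e^{V/2}\omega$, this is [LP, Theorem 1.1]. Corollary 1.3 of [LP] is the theorem with $p=1$ and $\omega$ a function. The dimensional refinement [LP, Corollary 1.4] is the case $p=1$ of the following statement, apart from the value $N=0$, where its constant is infinite.

**Corollary.** *Let $1\le p\le n$ and $N\in(-\infty,p-1)\cup[n,\infty]$. Put*
$$A_N=A-\tfrac1{N-n}\,dV\wedge\iota_{\nabla V}.$$
*If $N=n$, assume that $V$ is constant and put $A_N=A$. Suppose that $A_N>0$ on $p$-forms and that $B\ge0$ on admissible $p$-forms. Then every $(p-1)$-form $\omega\in H^1_{\mathbf b}$ with $\delta\omega=0$ satisfies*
$$\|\omega-\pi\omega\|^2\le\Big(1-\frac1{N-p+1}\Big)(A_N^{-1}d\omega,d\omega).$$

*Proof.* Put $q=n-p+1$ and $M=N-p+1$, and let $u\in\mathcal E$ be a $p$-form. Each coefficient of $d^*u$ is a signed sum of $q$ coefficients of $\nabla u$, and none of these is used twice. As in [GM], this gives the first inequality in
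$$|\nabla u|^2\ge\frac{|d^*u|^2}{q}\ge\frac{|\delta u|^2}{M}-\frac{|\iota_{\nabla V}u|^2}{N-n}.$$
The second is immediate for $N=n$ or $N=\infty$, where the last term is omitted. Otherwise the difference of its two sides is
$$\frac{|(M-q)\,d^*u-q\,\iota_{\nabla V}u|^2}{qM(M-q)}\ge0.$$
Lemma 1 now gives
$$(A_Nu,u)\le\|du\|^2+(1-1/M)\|\delta u\|^2 .$$

Put $\eta=\omega-\pi\omega$ and choose $u^\ell\in\mathcal E$ with $Du^\ell\to\eta$. By (3),
$$\|\eta-Du\|^2=\|\eta\|^2-2(d\omega,u_p)+\|Du\|^2\qquad(u\in\mathcal E).$$
By (4), this does not increase when $u$ is replaced by $u_p$. So we may take each $u^\ell$ of degree $p$, and then $\delta u^\ell\to\eta$ and $du^\ell\to0$. The Cauchy–Schwarz inequality gives
$$\|\eta\|^2=\lim_\ell\,(d\omega,u^\ell)\le(A_N^{-1}d\omega,d\omega)^{1/2}\,(1-1/M)^{1/2}\,\|\eta\|,$$
which proves the corollary. ∎

### 6.3. Why a regularity step is needed

Consider the lune $0\le\varphi\le5\pi/3$ in the unit sphere, where $\varphi$ is longitude and $\vartheta$ is colatitude, and take $V=0$. Its sides are geodesics and $\operatorname{Ric}=1$. The integrations by parts above remain valid for smooth forms. However, the $H^1$ function
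$$\omega=(\sin\vartheta)^{3/5}\cos(3\varphi/5)$$
has mean zero and satisfies $\|d\omega\|^2=\frac{24}{25}\|\omega\|^2$. The inequality thus fails on this domain, which has two re-entrant corners. Integration by parts alone therefore cannot prove the theorem. Some further step must use the smoothness of the boundary, and here that step is Lemma 2.

## References

[BL] H. J. Brascamp, E. H. Lieb, On extensions of the Brunn–Minkowski and Prékopa–Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation, *J. Funct. Anal.* 22 (1976), 366–389.

[DS] G. F. D. Duff, D. C. Spencer, Harmonic tensors on Riemannian manifolds with boundary, *Ann. of Math.* 56 (1952), 128–156.

[EM] F. El Chami, O. Makhoul, Integral formulas for differential forms on weighted manifolds and applications, arXiv:2512.05793.

[F] K. O. Friedrichs, The identity of weak and strong extensions of differential operators, *Trans. Amer. Math. Soc.* 55 (1944), 132–151.

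[GM] S. Gallot, D. Meyer, Opérateur de courbure et laplacien des formes différentielles d'une variété riemannienne, *J. Math. Pures Appl.* 54 (1975), 259–284.

[H] L. Hörmander, $L^2$ estimates and existence theorems for the $\bar\partial$ operator, *Acta Math.* 113 (1965), 89–152.

[HJQ] G. Huang, W. Jiang, X. Qin, $L^2$-estimates on flat vector bundles and Prékopa's theorem, arXiv:2501.05699.

[HS] B. Helffer, J. Sjöstrand, On the correlation for Kac-like models in the convex case, *J. Stat. Phys.* 74 (1994), 349–409.

[JLY] Q. Ji, X. Liu, G. Yu, $L^2$-estimates on $p$-convex Riemannian manifolds, arXiv:1305.3370.

[KM] A. V. Kolesnikov, E. Milman, Brascamp–Lieb-type inequalities on weighted Riemannian manifolds with boundary, *J. Geom. Anal.*, doi:10.1007/s12220-016-9736-5; arXiv:1310.2526.

[LP] D. Le Peutrec, On Witten Laplacians and Brascamp–Lieb's inequality on manifolds with boundary, arXiv:1607.08714.

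[RS] S. Raulot, A. Savo, A Reilly formula and eigenvalue estimates for differential forms, *J. Geom. Anal.* 21 (2011), 620–640.

[S] G. Schwarz, *Hodge Decomposition: A Method for Solving Boundary Value Problems*, Lecture Notes in Math. 1607, Springer, 1995.
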